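\documentclass[twoside,a4paper,12pt]{amsart}

\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\title{A short proof for a friendly pathological group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Rickard proved that the group $A$ of bounded sequences in
  $\Z[\sqrt2]$ is isomorphic to $A\oplus\Z^2$ but not to $A\oplus\Z$.
  We give a short self-contained proof, consisting of one lemma and a
  count of ranks. It needs no description of the homomorphisms from
  $A$ to $\Z$ or to $A$.
\end{abstract}

\maketitle

\section{History and introduction}

Kaplansky's three test problems of 1954~\cite{kaplansky} ask how far
direct sums of abelian groups obey the rules of arithmetic. Two of the
answers were discouraging. Nonisomorphic groups can be direct summands
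of one another (S\k{a}siada~\cite{sasiada}), and they can have
isomorphic squares (J\'onsson~\cite{jonsson}).
Corner~\cite{corner} went on to find a group that is isomorphic to its
cube without being isomorphic to its square.

The remaining answer was better: Cohn~\cite{cohn} and
Walker~\cite{walker} showed that a summand $\Z$ can always be
cancelled. Even so, adding copies of $\Z$ can have strange effects.
Eklof and Shelah~\cite{eklof_shelah}, answering Sabbagh, built a group
that absorbs two copies of $\Z$ but does not absorb one. After
Brandenburg~\cite{brandenburg} raised the question again,
Rickard~\cite{rickard} discovered that the group $A$ of bounded
sequences in $\Z[\sqrt2]$ behaves in this way. Lin and
Wang~\cite{lin_wang} have recently used his theorem to obtain a field
$F$ isomorphic to $F(x,y)$ but not to $F(x)$.

Rickard's proof, the only one for this group that I know of, has three
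stages. First he determines all group homomorphisms $A\to\Z[\sqrt2]$,
using a cardinality argument of S\k{a}siada and a partial sum argument
of \L o\'s to get an analogue of Specker's theorem~\cite{specker}, and
so represents the endomorphisms of $A$ by matrices. Next a ``gliding
hump'' argument shows that almost all columns of such a matrix are
$\Z[\sqrt2]$-linear. Finally he counts ranks modulo $2$.

Our aim is to do without the first stage altogether. Its role is to
ensure that, as the humps are added, the later ones do not disturb the
finitely many output coordinates already dealt with. But finitely many
coordinates impose only finitely many linear conditions, and a count
of ranks can afford these. So we simply choose the later humps to
satisfy them. We also replace an endomorphism by its commutator with
$\sqrt2$, after which each hump comes from multiplying by a power of
the single number $2\sqrt2-2$.

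The use of a gliding hump and the final count of ranks are taken
from~\cite{rickard}. Controlling an infinite sum by divisibility is a
classical device in this subject~\cite{specker,sasiada:slender}. The
commutator is the familiar way of extracting the conjugate-linear part
of a map; it appears together with parity arguments in work on complex
structures on Banach spaces (see~\cite{ferenczi_galego}
and~\cite[Section~3.3]{cuellar_ferenczi}). No result from these papers
is assumed below.

\section{The main theorem}
\label{sec:main}

Until Section~\ref{sec:variants}, $R$ is the subring $\Z[\sqrt2]$ of
$\mathbb{R}$, and $A$ is the $R$-module of sequences
$a=(a_0,a_1,\dots)$ in $R$ for which $\|a\|=\sup_i|a_i|$ is finite.
The rank of an abelian group $G$ means $\dim_\Q(G\otimes_\Z\Q)$.

\begin{thm}[Rickard]\label{thm:main}
  The abelian group $A$ is isomorphic to $A\oplus\Z^2$, and is not
  isomorphic to $A\oplus\Z$.
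\end{thm}

Splitting off the first term of a sequence gives
$A\cong A\oplus R\cong A\oplus\Z^2$. For the other assertion we need
one lemma.

\begin{lemma}\label{lem:conjugate}
  Let $\delta:A\to A$ be a group homomorphism with
  $\delta(\sqrt2\,a)=-\sqrt2\,\delta(a)$ for all $a\in A$. Then
  $\delta$ vanishes on an $R$-submodule $K$ such that $A/K$ has finite
  rank.
\end{lemma}

\begin{proof}
  For $n\geq0$, the set
  \[
    K_n=\{a\in A\mid a_i=\delta(a)_i=0\text{ for all }i\leq n\}
  \]
  is an $R$-submodule, and $A/K_n$ has finite rank because it embeds
  as a group in $R^{2n+2}$. Suppose that $\delta$ vanishes on none of
  the $K_n$.

  Let $t=2\sqrt2-2$. Then $t\in2R$, $0<t<1$, and
  $\delta(ta)=-(2\sqrt2+2)\delta(a)$. So multiplying $a$ by a high
  power of $t$ makes $a$ small and highly divisible by $2$, while
  making any given nonzero term of $\delta(a)$ large.

  Put $n_0=0$. For $k=1,2,\dots$ in turn, choose
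  $x^{(k)}\in K_{n_{k-1}}$ and an index $n_k$ with
  $\delta(x^{(k)})_{n_k}\neq0$; necessarily $n_k>n_{k-1}$. Multiply
  $x^{(k)}$ by a high enough power of $t$ that
  \begin{equation}\label{eq:hump}
    x^{(k)}\in2^kA,\qquad
    \|x^{(k)}\|\leq2^{-k},\qquad
    |\delta(s^{(k)})_{n_k}|\geq k,
  \end{equation}
  where $s^{(k)}=x^{(1)}+\dots+x^{(k)}$.

  The first $k$ terms of $x^{(k)}$ are zero, so $s=\sum_kx^{(k)}$ is a
  finite sum in each coordinate. Hence, by~\eqref{eq:hump}, $s\in A$
  and $s-s^{(l)}\in2^lA$ for every $l$.

  Fix $k$. For $j>k$ we have $x^{(j)}\in K_{n_k}$, and so
  $\delta(x^{(j)})_{n_k}=0$. Therefore
  \[
    \delta(s)_{n_k}-\delta(s^{(k)})_{n_k}
    =\delta(s-s^{(l)})_{n_k}\in2^lR
    \qquad\text{for all }l\geq k.
  \]
  Since $\bigcap_l2^lR=0$, the left hand side is zero. Thus
  $|\delta(s)_{n_k}|\geq k$ for every $k$, which is impossible for the
  bounded sequence $\delta(s)$.
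\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  An isomorphism $A\oplus\Z\to A$ would restrict to an injective group
  homomorphism $\beta:A\to A$ with cokernel $\Z$. Define
  $\delta(a)=\beta(\sqrt2\,a)-\sqrt2\,\beta(a)$. Then
  \[
    \delta(\sqrt2\,a)=2\beta(a)-\sqrt2\,\beta(\sqrt2\,a)
    =-\sqrt2\,\delta(a),
  \]
  so Lemma~\ref{lem:conjugate} gives a submodule $K$ on which $\beta$
  is $R$-linear, with $A/K$ of finite rank. Both $A/K$ and
  $A/\beta(K)$ are then $R$-modules, and the exact sequence of groups
  \[
    0\longrightarrow A/K\stackrel{\beta}{\longrightarrow}A/\beta(K)
    \longrightarrow\Z\longrightarrow0
  \]
  shows that their ranks differ by one. But both ranks are even, since
  tensoring an $R$-module with $\Q$ gives a $\Q(\sqrt2)$-vector space.
\end{proof}

\section{Corollaries}
\label{sec:corollaries}

As Rickard observed, the examples of the introduction now come for
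free. Write $B=A\oplus\Z$.

\begin{thm}[Rickard]\label{thm:corner}
  The group $B$ is isomorphic to $B^3$ but not to $B^2$.
\end{thm}

\begin{proof}
  Separating even and odd positions gives $A\cong A^2$, so
  $B^m\cong A\oplus\Z^m$ for $m\geq1$. By Theorem~\ref{thm:main}, this
  is isomorphic to $B$ for $m=3$, and to $A\not\cong B$ for $m=2$.
\end{proof}

In particular $A\cong B^2$ and $B=A\oplus\Z$ are nonisomorphic groups
with isomorphic squares, and either is a direct summand of the other.

\section{Variants}
\label{sec:variants}

Rickard notes that $\Z[\sqrt[d]{2}]$ gives similar examples with
period $d$. Our argument covers these too. Let $R$ now be any subring
of $\mathbb{R}$ whose additive group is free of finite rank $d$, and
define $A$ as before.

\begin{thm}\label{thm:variant}
  For $m\geq0$, we have $A\cong A\oplus\Z^m$ if and only if $d$
  divides $m$.
\end{thm}

\begin{proof}
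  One direction follows from $A\cong A\oplus R$. For the other, let
  $\beta:A\to A$ be an injective group homomorphism with cokernel
  $\Z^m$, and put
  \[
    K_n=\{a\in A\mid a_i=\beta(ra)_i=0
    \text{ for all }i\leq n\text{ and }r\in R\}.
  \]
  This is a submodule, and $A/K_n$ has finite rank because it is
  enough to let $r$ run over a $\Z$-basis of $R$.

  Suppose that $\beta$ is $R$-linear on no $K_n$. We repeat the
  recursion of Lemma~\ref{lem:conjugate} with $\beta$ in place of
  $\delta$, making the humps as in~\cite{rickard}. At step $k$, choose
  $a\in K_{n_{k-1}}$, $r\in R$ and an index $n_k$ with
  \[
    c=\beta(ra)_{n_k}-r\beta(a)_{n_k}\neq0;
  \]
  again $n_k>n_{k-1}$. For integers $p$ and $q$, the element
  $x^{(k)}=2^k(qr-p)a$ of $K_{n_{k-1}}$ satisfies
  \[
    \beta(x^{(k)})_{n_k}=2^k(qr-p)\beta(a)_{n_k}+2^kqc.
  \]
  By Dirichlet's approximation theorem we can make $|qr-p|$ as small,
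  and at the same time $q$ as large, as we like, and so
  achieve~\eqref{eq:hump} for $\beta$. The last two paragraphs of the
  proof of Lemma~\ref{lem:conjugate} now apply unchanged to give a
  contradiction.

  So $\beta$ is $R$-linear on some $K_n$. The $R$-modules $A/K_n$ and
  $A/\beta(K_n)$ have finite ranks differing by $m$, and both ranks
  are multiples of $d$, as $R\otimes_\Z\Q$ is a field of degree $d$.
\end{proof}

\end{document}
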